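\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\dx}{\partial_x}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[Density of smooth solutions of DKG in 1d]{Density of smooth solutions and strong ill-posedness of the Dirac-Klein-Gordon system in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in the critical space $H^{-1/2}\times H^{1/2}$, the initial data for the one-dimensional Dirac-Klein-Gordon system put no constraint on the limits of smooth solutions. Every continuous path is, for positive times, a limit of smooth solutions whose data converge to any prescribed point. In particular, both fields exhibit norm inflation with infinite loss of regularity, at every datum and on every compact interval of positive times. We determine all Sobolev exponents for which this happens.
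\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{DKG}
\left\{
\begin{aligned}
&(i\gamma_0\partial_t+\gamma_1\dx)\psi+m\psi=\phi\psi,\\
&(\partial_t^2-\dx^2+M^2)\phi=\psi^*\gamma_0\psi,\\
&(\psi,\phi,\partial_t\phi)|_{t=0}=(\psi_0,\phi_0,\phi_1)
\end{aligned}
\right.
\end{equation}
for a spinor field $\psi:\R^{1+1}\to\C^2$ and a scalar field $\phi:\R^{1+1}\to\R$. The masses $m,M\ge0$ are arbitrary, and
\[
\gamma_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\gamma_1=\begin{pmatrix}0&-i\\i&0\end{pmatrix}.
\]
We normalize the Sobolev norms so that $H^0=L^2$, and take the data in
\[
\cH^{s,r}=H^s(\R;\C^2)\times H^r(\R;\R)\times H^{r-1}(\R;\R).
\]
For $w=(\psi,\phi)$ we write $w[t]=(\psi(t),\phi(t),\partial_t\phi(t))$. A \emph{path in $\cH^{s,r}$} is a pair $W=(\Psi,\Phi)$ with
\[
\Psi\in C((0,\infty);H^s),\qquad \Phi\in C((0,\infty);H^r)\cap C^1((0,\infty);H^{r-1}).
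\]
A path need not satisfy any equation. A \emph{smooth solution} is a solution of \eqref{DKG} with data in $C_c^\infty(\R)$. Such solutions are global and $C^\infty$ \cite{Cha}. All our results are about smooth solutions, so they do not depend on how the nonlinear terms are interpreted for rough functions.

\subsection{Known results}
After work by many authors, including \cite{Bou,Cha,Pec,ST}, Machihara, Nakanishi and Tsugawa \cite{MNT} proved local well-posedness in $\cH^{s,r}$ for
\begin{equation}\label{WP}
s>-\tfrac12,\qquad |s|\le r\le s+1.
\end{equation}
In particular, near each datum the solution map is continuous from $\cH^{s,r}$ to $C([0,T_0];\cH^{s,r})$ for some $T_0>0$. If also $s\ge0$, then $T_0$ is arbitrary. For global results with $s<0$, see \cite{Can}.

Ill-posedness was proved in \cite{MNT} for $s>\max\{0,r\}$ and for $r>\max\{\frac12,s+1\}$. Machihara and Okamoto \cite{MO1,MO2} then treated all the remaining exponents outside \eqref{WP}, except for the \emph{critical point}
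\begin{equation}\label{crit}
(s,r)=\left(-\tfrac12,\tfrac12\right).
\end{equation}
For $s<0$, $r<\frac12$, $s+r<0$, their proof uses a quadratic transfer from high to low frequencies.

\subsection{Previous results at the critical point}
At \eqref{crit} the solution map is not twice differentiable at the origin \cite{MNT}. On the other hand, Shiota proved well-posedness in $L^1\times L^\infty\times L^1$, which has the same scaling; his unpublished argument is presented in \cite{MO2}.

The strongest result at \eqref{crit} that we know of, and the starting point of this paper, is due to Machihara and Okamoto \cite{MO3}. They showed that within distance $\eps$ of any point of $\cH^{-1/2,1/2}$ there is a datum whose solution satisfies $\|\phi(t_\eps)\|_{H^{1/2}}>\eps^{-1}$ at some time $t_\eps\in(0,\eps)$. The growth they find is logarithmic and takes place at high frequency. It gives no instability of $\psi$, and none of $\phi$ in $H^\rho$ with $\rho<\frac12$. It therefore leaves open whether the solution map is continuous into a slightly larger space.

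\subsection{Main theorem}
We show that continuity fails even with values in the distributions, and that the set of possible limits is as large as it can be. Let
\[
\Omega=\{(s,r): s\le-\tfrac12\}\cup\{(s,r): s<0,\ s+r<0\}.
\]

\begin{thm}\label{main}
Let $(s,r)\in\Omega$, $\sigma=\max\{s,-\frac12\}$ and $\rho<-\sigma$. For any $w_0=(\psi_0,\phi_0,\phi_1)\in\cH^{s,r}$, any path $W$ in $\cH^{\sigma,\rho}$ and any $\eps\in(0,1)$, there is a smooth solution $w_\eps=(\psi_\eps,\phi_\eps)$ of \eqref{DKG} such that
\[
\|w_\eps[0]-w_0\|_{\cH^{s,r}}<\eps,\qquad
\sup_{\eps\le t\le1/\eps}\|w_\eps[t]-W[t]\|_{\cH^{\sigma,\rho}}<\eps .
\]
If $s\le-\frac12$ and $\phi_0,\phi_1\in C_c^\infty(\R)$, one can also have $\phi_\eps(0)=\phi_0$ and $\partial_t\phi_\eps(0)=\phi_1$.
\end{thm}

At the critical point, the data converge in $\cH^{-1/2,1/2}$ and the solutions converge to $W$ in $\cH^{-1/2,\rho}$, for any given $\rho<\frac12$. The condition $\rho<-\sigma$ is optimal. Indeed, the product $\phi\psi$ is continuous from $H^{-\sigma}\times H^\sigma$ to the distributions, so a limit in $\cH^{\sigma,-\sigma}$ must solve the Dirac equation.

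The region $\Omega$ is also optimal. This is part of the next statement, in which (ii) at the point \eqref{crit} contains the theorem of \cite{MO3}.

\begin{cor}\label{NI}
For $(s,r)\in\R^2$, the following are equivalent.
\begin{enumerate}
\item[(i)] $(s,r)\in\Omega$.
\item[(ii)] For any $w_0\in\cH^{s,r}$, $\nu\in\R$ and $\eps\in(0,1)$, there is a smooth solution with $\|w_\eps[0]-w_0\|_{\cH^{s,r}}<\eps$ and
\[
\inf_{\eps\le t\le1/\eps}\min\{\|\psi_\eps(t)\|_{H^\nu},\|\phi_\eps(t)\|_{H^\nu}\}>\eps^{-1}.
\]
\item[(iii)] For any $\nu\in\R$ and $\eps\in(0,1)$, there are a smooth solution and a time $t_\eps\in(0,\eps)$ with $\|w_\eps[0]\|_{\cH^{s,r}}<\eps$ and $\|w_\eps[t_\eps]\|_{\cH^{\nu,\nu}}>\eps^{-1}$.
\end{enumerate}
\end{cor}

For generic data, ordinary mollification already produces every limit. Fix real functions $\varrho,\varphi\in C_c^\infty(\R)$ with $\int\varrho=1$ and $\varphi=1$ near $0$, and put $\Pi_nf=\varphi(\cdot/n)\,(n\varrho(n\,\cdot)*f)$.

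\begin{cor}\label{generic}
Let $s,r,\sigma,\rho$ be as in Theorem \ref{main}. For all $w_0$ in a dense $G_\delta$ subset of $\cH^{s,r}$, the smooth solutions $w_n$ with data $\Pi_nw_0$ have the following property. For every path $W$ in $\cH^{\sigma,\rho}$, some subsequence of $w_n[t]$ converges to $W[t]$ in $\cH^{\sigma,\rho}$, locally uniformly in $t\in(0,\infty)$.
\end{cor}

Let us outline the proof. We regard an arbitrary smooth function as a solution of \eqref{DKG} with a forcing term, and we remove the forcing by small modifications. Write $u$ and $v$ for the right-moving and left-moving parts of $\psi$. Add to $v$ a wave packet $N^{1/2}be^{iN(x+t)}$, whose size in $H^{-1/2}$ is about $\|b\|_{L^2}$. As $N\to\infty$, it exerts on $u$ the force $\frac12|b|^2\int u$, where the integral is taken along the trajectory of the packet. If we also add a derivative $U'$ to the datum of $u$, this force contains $\frac14(|b|^2U)(x+t)$. Since $H^{1/2}\not\subset L^\infty$, the product $|b|^2U$ can be weakly close to any function while $\|b\|_{L^2}$ and $\|U\|_{H^{1/2}}$ are small. So the instability comes from a cubic interaction with low-frequency output, whereas \cite{MO3} uses a quadratic one with high-frequency output.

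In this way the data can simulate any force $f(x+t)$. We use such forces to drive new oscillations, which simulate forces $tf(x+t)$, then $t^2f(x+t)$, and so on. Polynomial approximation then gives all forces.

Several of these ideas have precedents. Enlarging a family of forces step by step through fast oscillations is the saturation method of control theory; see Sussmann and Liu \cite{SL} and Agrachev and Sarychev \cite{AS}. Christ \cite{Chr} used high-frequency corrections to approximate arbitrary smooth functions by solutions of Schr\"odinger equations with weakly small forcing. In those works there is a control or a force acting at positive times, while here the equation is exact and only the data are chosen. Infinite loss of regularity for Schr\"odinger equations is studied in \cite{CK,Kis}. Lemma \ref{stab2} adapts Shiota's $L^1$ argument, and the Baire category argument for Corollary \ref{generic} follows Sun and Tzvetkov \cite{SuT}.

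\section{Proof of Theorem \ref{main}}

\subsection{Preliminaries and reduction}
Put $u=(\psi_1-\psi_2)/\sqrt2$, $v=(\psi_1+\psi_2)/\sqrt2$, and
\[
\alpha=x+t,\quad \beta=x-t,\quad D_\pm=\partial_t\pm\dx,\quad \Box=D_+D_-.
\]
Thus $D_+\alpha=2$, $D_-\beta=-2$ and $D_-\alpha=D_+\beta=0$. For $z=(u,v,\phi)$, the system \eqref{DKG} reads $\cE(z)=0$, where $\cE=(\cE_1,\cE_2,\cE_3)$ is given by
\[
\cE(z)=\bigl(D_+u+i(\phi-m)v,\ D_-v+i(\phi-m)u,\ (\Box+M^2)\phi-2\Re(u\bar v)\bigr).
\]

Until the final step of the proof we fix $T>0$ and
\[
-\tfrac12\le\sigma<0,\qquad 0\le\rho<-\sigma .
\]
Constants may depend on these numbers and on $m,M$. Let $S_t=[0,t]\times\R$ and $\cZ=C_c^\infty(S_T;\C^2\times\R)$. Elements of $\cZ$ need not vanish at $t=0$ or $t=T$. We set
\[
\|z\|=\sup_{0\le t\le T}\bigl(\|u(t)\|_{H^\sigma}+\|v(t)\|_{H^\sigma}+\|\phi(t)\|_{H^\rho}+\|\partial_t\phi(t)\|_{H^{\rho-1}}\bigr).
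\]
Replacing $\partial_t\phi$ by $D_+\phi$ or $D_-\phi$ gives an equivalent norm.

\begin{dfn}
We call $z^*\in\cZ$ an $\eps$-modification of $z\in\cZ$ if $\|z^*-z\|<\eps$ and, in the case $\sigma=-\frac12$, the functions $\phi^*$ and $\phi$ have the same Cauchy data at $t=0$.
\end{dfn}

Theorem \ref{main} will follow quickly from the next statement.

\begin{prop}\label{dense}
For every $\eps>0$, every $z\in\cZ$ has an $\eps$-modification $z^*$ with $\cE(z^*)=0$.
\end{prop}

Define
\[
I_\pm f(t,x)=\int_0^tf(t',x\mp(t-t'))\,dt'.
\]
Then $D_\pm I_\pm f=f$, and functions of $\alpha$ commute with $I_-$. We shall use the formulas
\begin{gather}
f=f(0,x\mp t)+I_\pm D_\pm f,\qquad D_\mp I_\pm f=f(0,x\mp t)+I_\pm D_\mp f,\label{I1}\\
|I_+(g(\alpha))|\le\tfrac12\|g\|_{L^1},\qquad |I_-(g(\beta))|\le\tfrac12\|g\|_{L^1}.\label{I2}
\end{gather}
In particular, if $\phi(0)=0$ and $\partial_t\phi(0)=h$, then
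\begin{equation}\label{I3}
D_\pm\phi=h(x\pm t)+I_\mp\Box\phi,\qquad \phi=I_-D_-\phi .
\end{equation}

The averaged effect of a wave packet will be described by the operator
\[
\cE^\kappa(z)=\cE(z)+\kappa(\alpha)\bigl(-\tfrac12I_-u,\ 0,\ \phi-m\bigr),\qquad 0\le\kappa\in C_c^\infty(\R).
\]

\begin{lem}\label{local}
Let $(F,G,H)\in\cZ$. The equation $\cE^\kappa(z)=(F,G,H)$ with $C_c^\infty$ data has a unique smooth local solution, and supports propagate with speed at most one. The solution can be continued within $S_T$ as long as $\phi$ stays bounded. If $\|\phi\|_{L^\infty(S_t)}+\|\kappa\|_{L^1}\le K$, then
\[
\|(u,v)\|_{L^\infty(S_t)}\le C_K\bigl(\|(u,v)(0)\|_{L^\infty}+\|(I_+F,I_-G)\|_{L^\infty(S_t)}\bigr).
\]
\end{lem}

\begin{proof}
With $I_-u$ and $D_-\phi$ as additional unknowns, the equation is a diagonal semilinear hyperbolic system with smooth coefficients and speeds $\pm1$. Integration along characteristics gives a unique smooth local solution, which persists while the unknowns are bounded. By \eqref{I2},
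\[
|I_+(\kappa(\alpha)I_-u)(t,x)|\le\tfrac12\|\kappa\|_{L^1}\int_0^t\|u(t')\|_{L^\infty}\,dt'.
\]
The estimate now follows from the first two equations and Gronwall's inequality. Once $u,v,\phi$ are bounded, so are $I_-u$ and $D_-\phi$.
\end{proof}

\subsection{Stability of approximate solutions}
Given $z\in\cZ$, $e=(e_1,e_2,e_3)\in\cZ$ and a real function $h\in C_c^\infty(\R)$, we look for a correction $\tilde z$ with
\begin{equation}\label{corr}
\cE^\kappa(z+\tilde z)=\cE^\kappa(z)+e,\qquad \tilde z(0)=0,\qquad \partial_t\tilde\phi(0)=h.
\end{equation}
The equations for $\tilde z$ are
\begin{equation}\label{diff}
\begin{aligned}
D_+\tilde u&=-i\tilde\phi v-i(\phi+\tilde\phi-m)\tilde v+\tfrac12\kappa(\alpha)I_-\tilde u+e_1,\\
D_-\tilde v&=-i\tilde\phi u-i(\phi+\tilde\phi-m)\tilde u+e_2,\\
\Box\tilde\phi&=-(M^2+\kappa(\alpha))\tilde\phi+2\Re\bigl(\tilde u\bar v+(u+\tilde u)\ol{\tilde v}\bigr)+e_3 .
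\end{aligned}
\end{equation}
We need two stability lemmas. In both, $\eta_0$ and $C$ depend only on $K\ge1$ and the fixed parameters. The first allows $v$ to contain a large oscillating wave.

\begin{lem}\label{stab1}
Let $\kappa=0$ and $V\in C_c^\infty(\R;\C)$. Suppose that $z,e,h,V$ vanish for $|x|\ge K$, and that
\[
|u|+|v-V'(\alpha)|+|\phi|\le K,\qquad \|V\|_{L^\infty}(1+\|V'\|_{L^\infty})\le K.
\]
If $\eta:=\|e\|_{L^\infty}+\|h\|_{L^\infty}\le\eta_0$, then \eqref{corr} has a solution $\tilde z\in\cZ$, and $\|\tilde z\|\le C\eta$.
\end{lem}

\begin{proof}
We write $V,V'$ for $V(\alpha),V'(\alpha)$. Put $\Lambda=1+\|V'\|_{L^\infty}$, so that $|V|\le K/\Lambda$, and let $E(t)=\eta+\|\tilde z\|_{L^\infty(S_t)}$. As long as $E(t)\le1$, \eqref{diff} gives
\[
D_+\tilde u=-i\tilde\phi V'+R_1,\qquad D_-\tilde v=R_2,\qquad \Box\tilde\phi=2\Re(\tilde u\ol{V'})+R_3,
\]
with $|R_j(t,x)|\le CE(t)$. Together with \eqref{I3}, this implies
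\begin{equation}\label{crude}
|D_+\tilde u|+|D_+\tilde\phi|\le C\Lambda E(t).
\end{equation}
If $f(0)=0$, integration by parts gives
\begin{equation}\label{ibp}
I_+(fV')=\tfrac12fV-\tfrac12I_+(VD_+f),
\end{equation}
and the same holds with $\ol V$ in place of $V$. In the last term, the factor $V$ cancels the factor $\Lambda$ in \eqref{crude}.

Use \eqref{ibp} with $f=\tilde u$ in the formula \eqref{I3} for $D_-\tilde\phi$. We get $|D_-\tilde\phi|\le CE(t)$, and hence $|\tilde\phi|\le C\int_0^tE$. Then \eqref{ibp} with $f=\tilde\phi$ gives $|\tilde u|\le C\int_0^tE$. The same bound for $\tilde v$ is immediate. Thus $E(t)\le\eta+C\int_0^tE$, and so $E(t)\le C\eta$. If $\eta_0$ is small, a continuity argument and Lemma \ref{local} show that the solution exists on $S_T$, with
\[
|\tilde z|+|D_-\tilde\phi|\le C\eta .
\]

Since $\tilde z$ is supported in $|x|\le K+T$, it remains to bound $\tilde\phi$ in $H^{1/2}$. Let $\tilde P=I_-\tilde u=O(\eta)$. By \eqref{I1}, \eqref{I3} and \eqref{crude},
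\[
2\dx\tilde P=I_-D_+\tilde u-\tilde u=O(\Lambda\eta),\qquad
\dx\tilde\phi=\Re(\tilde P\ol{V'})+O(\eta).
\]
Hence $g=\Re(\tilde P\ol V)$ satisfies $g=O(\eta/\Lambda)$, $\dx g=O(\Lambda\eta)$ and $\dx(\tilde\phi-g)=O(\eta)$. Therefore
\[
\|\tilde\phi(t)\|_{H^{1/2}}\le\|(\tilde\phi-g)(t)\|_{H^1}+\|g(t)\|_{L^2}^{1/2}\|g(t)\|_{H^1}^{1/2}\le C\eta.\qedhere
\]
\end{proof}

The second lemma allows concentration. Put
\[
\|f\|_{\pm,t}=\|f(0)\|_{L^1}+\|D_\pm f\|_{L^1(S_t)},\qquad \|f\|_\pm=\|f\|_{\pm,T}.
\]
By \eqref{I1}, on $S_t$ the function $|f|$ is bounded by a function of $x\mp t$ whose $L^1$ norm is $\|f\|_{\pm,t}$. Consequently,
\begin{equation}\label{null}
\begin{gathered}
\|f(t)\|_{L^1}\le\|f\|_{\pm,t},\qquad \|I_-f(t)\|_{L^\infty}\le\tfrac12\|f\|_{+,t},\\
\|fg\|_{L^1(S_t)}\le\tfrac12\|f\|_{+,t}\|g\|_{-,t}.
\end{gathered}
\end{equation}

\begin{lem}\label{stab2}
Suppose that $\|u\|_++\|v\|_-+\|\phi\|_{L^\infty}+\|\kappa\|_{L^1}\le K$. If $\eta:=\|e\|_{L^1(S_T)}+\|h\|_{L^1}\le\eta_0$, then \eqref{corr} has a solution $\tilde z\in\cZ$, and
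\[
\|\tilde u\|_++\|\tilde v\|_-+\|\tilde\phi\|_{L^\infty}\le C\eta,\qquad
\|\tilde z\|\le C\eta+C\eta^{1/2}\|(\tilde u,\tilde v)\|_{L^\infty}^{1/2}.
\]
\end{lem}

\begin{proof}
Let $E(t)=\|\tilde u\|_{+,t}+\|\tilde v\|_{-,t}$ and $B(t)=\|h\|_{L^1}+\|\Box\tilde\phi\|_{L^1(S_t)}$. By \eqref{I3},
\[
\|\tilde\phi(t)\|_{L^\infty}+\|\tilde\phi(t)\|_{W^{1,1}}+\|\partial_t\tilde\phi(t)\|_{L^1}\le CB(t).
\]
As long as $E+B\le1$, \eqref{diff} and \eqref{null} give
\[
E(t)\le C\eta+C\int_0^t(E+B),\qquad B(t)\le C\eta+CE(t)+C\int_0^tB.
\]
Gronwall's inequality yields $E+B\le C\eta$. For small $\eta_0$, continuity and Lemma \ref{local} give the solution on $S_T$ and the first estimate. The second follows from the embeddings $W^{1,1}\subset H^\rho$ and $L^1\subset H^{\rho-1}$, valid since $\rho<\frac12$, and from $\|f\|_{H^\sigma}^2\le\|f\|_{L^1}\|f\|_{L^\infty}$.
\end{proof}

\subsection{Oscillating perturbations}
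We now compute the force exerted by a wave packet.

\begin{lem}\label{osc}
Let $z\in\cZ$ and $b\in C_c^\infty(\R;\C)$.
\begin{enumerate}
\item[(i)] Let $\rho<\theta<-\sigma$ and $a,c\in C_c^\infty(S_T;\C)$. Put
\[
p_N=N^{-\theta}ae^{iN\alpha},\qquad q_N=2N^{-\theta}\Re(ce^{iN\alpha}).
\]
For large $N$ there is $z_N\in\cZ$ such that
\[
\cE(z_N)=\cE(z)+\bigl(D_+p_N+ib(\alpha)\bar c,\ 0,\ \Box q_N-2\Re(a\ol{b(\alpha)})\bigr),
\]
and $\|z_N-z\|\to0$ as $N\to\infty$. If $c(0,\cdot)=0$, then $\phi_N$ and $\phi$ have the same Cauchy data.
\item[(ii)] Let $\sigma=-\frac12$. For large $N$ there is $z_N\in\cZ$ such that $\cE(z_N)=\cE^{|b|^2}(z)$, the functions $\phi_N$ and $\phi$ have the same Cauchy data, and
\[
\limsup_{N\to\infty}\|z_N-z\|\le\|b\|_{L^2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We prove both parts together, taking $\theta=\frac12$ and $a=c=0$ in (ii). Let
\[
V(x)=-iN^{\theta-1}b(x)e^{iNx},\qquad \mu=N^{2\theta-1},\qquad \omega=e^{iN\alpha},\qquad P=I_-u.
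\]
Below, $b,V,V'$ are evaluated at $\alpha$. All error terms are measured in $L^\infty(S_T)$ and are supported in a fixed compact set. Since $\theta\le\frac12$, we have $\mu\le1$, $V=O(N^{-\theta})$, $V'=N^\theta b\omega+O(N^{\theta-1})$, and
\[
\ol VV'=i\mu|b|^2+O(N^{-1}),\qquad VV'=-i\mu b^2\omega^2+O(N^{-1}).
\]
With $d=icb+\frac12\mu\ol Pb^2$, define $\hat z\in\cZ$ by
\begin{align*}
\hat u&=u+p_N-\frac i2(\phi-m)V-\frac{d\omega^2}{4iN},\\
\hat v&=v+V',\\
\hat\phi&=\phi+q_N+\Re(P\ol V).
\end{align*}
Both $\hat u-u$ and $\hat\phi-\phi$ are $O(N^{-\theta})$. For the first equation, we compute
\begin{align*}
D_+(\hat u-u)&=D_+p_N-i(\phi-m)V'-d\omega^2+O(N^{-\theta}),\\
i(\hat\phi-m)\hat v-i(\phi-m)v&=i(\phi-m)V'+i(\hat\phi-\phi)V'+O(N^{-\theta}),\\
i(\hat\phi-\phi)V'&=ib\bar c-\tfrac12\mu|b|^2P+d\omega^2+O(N^{-1}).
\end{align*}
For the second, $D_-V'=0$ gives $\cE_2(\hat z)=\cE_2(z)+O(N^{-\theta})$. For the third, we use $\Box(P\ol V)=D_+(u\ol V)$ and obtain
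\begin{align*}
\Box(\hat\phi-\phi)&=\Box q_N+2\Re(u\ol{V'})+O(N^{-\theta}),\\
2\Re(\hat u\ol{\hat v})-2\Re(u\bar v)&=2\Re(u\ol{V'})+2\Re(a\bar b)-\mu|b|^2(\phi-m)+O(N^{-\theta}).
\end{align*}
Altogether,
\[
\cE(\hat z)=\cE^{\mu|b|^2}(z)+\bigl(D_+p_N+ib\bar c,\ 0,\ \Box q_N-2\Re(a\bar b)\bigr)+O(N^{-\theta}).
\]
In (i) we have $\mu\to0$, and in (ii) we have $\mu=1$. In either case, the difference $e$ between the required value of $\cE(z_N)$ and $\cE(\hat z)$ tends to zero uniformly. Moreover,
\[
D_-(\hat\phi-\phi)=2N^{-\theta}\Re(\omega D_-c)+\Re(u\ol V)=O(N^{-\theta}).
\]

Apply Lemma \ref{stab1} to $\hat z$, with this $e$ and with $h=-D_-(\hat\phi-\phi)(0)$. Its hypotheses hold with $K$ independent of $N$. Then $z_N=\hat z+\tilde z$ satisfies the required equation, and $\|\tilde z\|\to0$. At $t=0$ we have $\phi_N-\phi=q_N$ and $D_-(\phi_N-\phi)=0$. This proves the assertions about the Cauchy data.

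Finally, uniformly in $t$, the functions $\hat u-u$ and $D_-(\hat\phi-\phi)$ tend to zero in $L^2$, and $\|\hat\phi-\phi\|_{H^\rho}=O(N^{\rho-\theta})$. The remaining term satisfies
\[
\|\hat v-v\|_{H^\sigma}\le\|V\|_{L^2}^{-\sigma}\|V\|_{H^1}^{1+\sigma}\le N^{\theta+\sigma}(\|b\|_{L^2}+o(1)).
\]
This gives the claimed bounds for $\|z_N-z\|$.
\end{proof}

\subsection{Concentrating perturbations}
In this subsection $\sigma=-\frac12$. We show that the force in Lemma \ref{osc} (ii) can be made to imitate any function of $\alpha$, even though $b$ is small.

We use the usual logarithmic cut-off functions. Let $\chi\in C_c^\infty((-1,1))$ be even, nonincreasing on $[0,\infty)$ and equal to $1$ near $0$. Put
\[
\chi_J(x)=\frac1J\sum_{j=J+1}^{2J}\chi(2^jx).
\]
Then $0\le\chi_J\le1$, $\chi_J=1$ near $0$, $\chi_J$ is supported in $[-2^{-J},2^{-J}]$, and
\begin{equation}\label{chi}
\|\chi_J'\|_{L^1}=2,\qquad \|\chi_J\|_{H^{1/2}}\le CJ^{-1/2}.
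\end{equation}
To see the last bound, let $\mathcal F$ denote the Fourier transform. For $j\le k$, the $\dot H^{1/2}$ inner product of $\chi(2^j\cdot)$ and $\chi(2^k\cdot)$ is bounded by
\[
C2^{-j-k}\|\mathcal F\chi\|_{L^\infty}\int_\R|\xi||\mathcal F\chi(2^{-j}\xi)|\,d\xi\le C2^{j-k},
\]
and it suffices to sum over $j$ and $k$.

\begin{lem}\label{conc}
Let $z\in\cZ$, $f\in C_c^\infty(\R;\C)$ and $\eps>0$. There are $b\in C_c^\infty(\R)$ with $\|b\|_{L^2}<\eps$ and an $\eps$-modification $z^*$ of $z$ such that
\[
\cE^{|b|^2}(z^*)=\cE(z)+(f(\alpha),0,0).
\]
\end{lem}

\begin{proof}
We use two large integers $A$ and $J$, with $2^{-J}<1/(2A)$. Divide $\R$ into cells of length $1/A$ centered at the points $x_j=j/A$, and let $\lambda_j$ be the integral of $f$ over the $j$-th cell. Sums below run over the finitely many $j$ with $\lambda_j\ne0$. Take a real function $\zeta_J\in C_c^\infty(\R)$ with $\|\zeta_J\|_{L^2}=1$, supported in $\{\chi_J=1\}$. Define
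\[
b=A^{-1/2}\sum_j|\lambda_j|^{1/2}\zeta_J(\cdot-x_j),\qquad
U=-4A\sum_j\frac{\lambda_j}{|\lambda_j|}\chi_J(\cdot-x_j),
\]
and $\kappa=b^2$. The function
\[
g:=f+\tfrac14\kappa U=f-\sum_j\lambda_j\zeta_J(\cdot-x_j)^2
\]
has integral zero over each cell. Hence $\Gamma(x)=\frac12\int_{-\infty}^xg$ is smooth and supported in a fixed interval, and
\begin{equation}\label{small}
\|\kappa\|_{L^1}\le\frac{\|f\|_{L^1}}A,\qquad \|\Gamma\|_{L^\infty}\le\frac{\|f\|_{L^\infty}}A,\qquad \|g\|_{L^1}\le2\|f\|_{L^1}.
\end{equation}

\emph{Step 1: the force $g$.} In this step constants are independent of $A$ and $J$. Let $z^\Gamma=z+(\Gamma(\alpha),0,0)$. Since $D_+\Gamma(\alpha)=g(\alpha)$, the difference $\cE^\kappa(z^\Gamma)-\cE(z)-(g(\alpha),0,0)$ equals
\[
\bigl(-\tfrac12\kappa I_-(u+\Gamma),\ i(\phi-m)\Gamma,\ \kappa(\phi-m)-2\Re(\Gamma\bar v)\bigr),
\]
where $\kappa$ and $\Gamma$ are evaluated at $\alpha$. By \eqref{small}, its $L^1(S_T)$ norm is at most $C/A$, and $\|u+\Gamma(\alpha)\|_+\le C$. For large $A$, Lemma \ref{stab2} with $h=0$ gives $z^0\in\cZ$ with the same Cauchy data as $z^\Gamma$ and
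\begin{equation}\label{z0}
\cE^\kappa(z^0)=\cE(z)+(g(\alpha),0,0),\qquad \|u^0\|_++\|v^0\|_-+\|\phi^0\|_{L^\infty}\le C.
\end{equation}
Lemma \ref{local} and \eqref{I2} show that $|u^0|+|v^0|\le C$. The last estimate of Lemma \ref{stab2}, together with \eqref{small}, now yields
\[
\|z^0-z\|\le CA^{-1/2}.
\]
The equations in \eqref{z0} give $|D_-v^0|\le C$ and $|\Box\phi^0|\le C(1+\kappa(\alpha))$. Put $Q=I_+v^0$. By \eqref{I1} and \eqref{I2},
\begin{equation}\label{bdd}
|z^0|+|D_-v^0|+|D_-\phi^0|+|Q|+|D_+Q|+|D_-Q|\le C.
\end{equation}

We now fix $A$ so large that $\|z^0-z\|<\eps/2$ and $\|b\|_{L^2}<\eps$ for all admissible $J$. From here on, constants may depend on $A$ but not on $J$, and we let $J\to\infty$. By \eqref{chi},
\begin{equation}\label{U}
\|U\|_{L^\infty}+\|U'\|_{L^1}\le C,\qquad \|U\|_{L^1}+\|U\|_{H^{1/2}}\to0.
\end{equation}

\emph{Step 2: adding $U'$ to $u$.} In this step $U$ and $U'$ are evaluated at $\beta$, unless another argument is displayed. Define
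\begin{align*}
\hat u&=u^0+U',\\
\hat v&=v^0+\tfrac i2\bigl(\phi^0-m-\tfrac12\Re(U\ol Q)\bigr)U,\\
\hat\phi&=\phi^0-\Re(U\ol Q).
\end{align*}
Both $\hat v-v^0$ and $\hat\phi-\phi^0$ are $O(|U|)$. On each cell, $U$ is a constant multiple of a real function. Therefore
\[
\Re(U'\ol Q)\,U=\Re(U\ol Q)\,U',\qquad \Re\bigl(U'\,\ol{(\hat v-v^0)}\bigr)=0.
\]
Using these identities, \eqref{bdd} and $D_-U=-2U'$, we find
\begin{align}
D_-(\hat v-v^0)&=-i(\hat\phi-m)U'+O(|U|),\label{Dv}\\
\Box(\hat\phi-\phi^0)&=-D_-\Re(U\ol{v^0})=2\Re(U'\ol{v^0})+O(|U|),\notag\\
2\Re(\hat u\ol{\hat v})-2\Re(u^0\ol{v^0})&=2\Re(U'\ol{v^0})+O(|U|).\notag
\end{align}
So all terms containing $U'$ cancel in the second and third equations. In the first equation we have $D_+U'=0$ and
\[
I_-U'=\tfrac12\bigl(U(\alpha)-U(\beta)\bigr).
\]
It follows that
\begin{align*}
\cE^\kappa(\hat z)&=\cE^\kappa(z^0)-\bigl(\tfrac14(\kappa U)(\alpha),0,0\bigr)-e\\
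&=\cE(z)+(f(\alpha),0,0)-e,
\end{align*}
where $|e|\le C(1+\kappa(\alpha))|U(\beta)|$. In particular,
\[
\|e\|_{L^1(S_T)}\le C(T+\|\kappa\|_{L^1})\|U\|_{L^1}\to0.
\]
Since $Q(0)=0$ and $\partial_tQ(0)=v(0)$, the Cauchy data of $\hat\phi$ are $(\phi(0),\partial_t\phi(0)-h)$ with $h=\Re(U\ol{v(0)})$, and $\|h\|_{L^1}\to0$. By \eqref{z0}, \eqref{U} and \eqref{Dv}, we also have $\|\hat u\|_++\|\hat v\|_-+\|\hat\phi\|_{L^\infty}\le C$.

For large $J$, Lemma \ref{stab2} therefore gives $z^*=\hat z+\tilde z$ that satisfies the required equation. The function $\phi^*$ is bounded uniformly in $J$ and has the same Cauchy data as $\phi$.

\emph{Step 3: $\|z^*-z^0\|\to0$.} The first two components of $\cE^\kappa(u^*-U',v^*,\phi^*)$ are
\begin{align*}
F&=\cE_1(z)+f(\alpha)+\tfrac14\kappa(\alpha)\bigl(U(\alpha)-U(\beta)\bigr),\\
G&=\cE_2(z)-i(\phi^*-m)U'(\beta).
\end{align*}
By \eqref{I2} and \eqref{U}, $|I_+F|+|I_-G|\le C$. The initial values of $u^*-U'$ and $v^*$ are also bounded, so Lemma \ref{local} gives $|u^*-U'|+|v^*|\le C$. Hence $|\tilde u|+|\tilde v|\le C$, and Lemma \ref{stab2} shows that $\|\tilde z\|\to0$.

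It remains to estimate $\hat z-z^0$. We have $\|\hat u-u^0\|_{H^{-1/2}}\le\|U\|_{H^{1/2}}\to0$. The functions $\hat v-v^0$, $\hat\phi-\phi^0$ and $D_+(\hat\phi-\phi^0)$ are $O(|U|)$, so they tend to zero in $L^2$, uniformly in $t$. By \eqref{bdd} and \eqref{U}, $\hat\phi-\phi^0$ is bounded in $W^{1,1}$, and thus in $H^{\rho'}$ for $\rho<\rho'<\frac12$. By interpolation, it tends to zero in $H^\rho$. Hence $\|z^*-z\|<\eps$ for large $J$.
\end{proof}

\subsection{Induction on the forcing terms and conclusion}
We return to general $\sigma\in[-\frac12,0)$.

\begin{dfn}
A force $g\in\cZ$ is attainable if, for every $z\in\cZ$ and $\eps>0$, there is an $\eps$-modification $z^*$ of $z$ with $\cE(z^*)=\cE(z)+g$.
\end{dfn}

The set of attainable forces has three properties.
\begin{enumerate}
\item[(a)] It is closed under addition. This follows by making two successive modifications.
\item[(b)] Suppose that the $g_n$ are attainable, are supported in a fixed compact set, and converge uniformly to $g\in\cZ$. Then $g$ is attainable. Indeed, for large $n$, Lemma \ref{stab1} with $V=h=0$ gives an $\eps/2$-modification of $z$ that adds $g-g_n$ to $\cE(z)$. A second modification adds $g_n$.
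\item[(c)] It is invariant under the reflection $(u,v,\phi)(t,x)\mapsto(v,u,\phi)(t,-x)$. This map commutes with $\cE$ and preserves $\|\cdot\|$.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{dense}]
For $k\ge0$, let $\cP_k$ be the space of functions $\sum_{j=0}^kt^jf_j(\alpha)$ with $f_j\in C_c^\infty(\R;\C)$. It is invariant under complex conjugation and under multiplication by $e^{iN\alpha}$, and
\[
D_+\cP_k\subset\cP_k,\qquad \Box\cP_{k+1}\subset\cP_k,\qquad \Box\cP_0=\{0\}.
\]
We prove the following statements by induction on $k$.
\begin{enumerate}
\item[$(A_k)$] $(F,0,0)$ is attainable for every $F\in\cP_k$.
\item[$(B_k)$] $(0,0,H)$ is attainable for every real $H\in\cP_k$.
\end{enumerate}
Whenever we use Lemma \ref{osc} (i), we fix $\theta\in(\rho,-\sigma)$ and choose $b$ so that $b(\alpha)=1$ on the support of the given $F$ or $H$.

\emph{Proof of $(A_0)$.} If $\sigma>-\frac12$, apply Lemma \ref{osc} (i) with $a=0$ and $c=i\ol F$. Then $ib\bar c=F$ and $\Box q_N=0$, as required. If $\sigma=-\frac12$, write $F=f(\alpha)$ and take $b$ and $z^*$ from Lemma \ref{conc}. Applying Lemma \ref{osc} (ii) to $z^*$, we obtain a $2\eps$-modification $z_N$ of $z$ with
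\[
\cE(z_N)=\cE^{|b|^2}(z^*)=\cE(z)+(F,0,0).
\]

\emph{$(A_k)$ implies $(B_k)$.} Apply Lemma \ref{osc} (i) with $a=-H/2$ and $c=0$. For a fixed large $N$, we get an $\eps/2$-modification $z_N$ of $z$ with
\[
\cE(z_N)=\cE(z)+(D_+p_N,0,H).
\]
Since $-D_+p_N\in\cP_k$, by $(A_k)$ an $\eps/2$-modification of $z_N$ removes the term $D_+p_N$.

\emph{$(B_k)$ implies $(A_{k+1})$.} By $(A_0)$ and (a), we may assume that $F\in\cP_{k+1}$ vanishes at $t=0$. Apply Lemma \ref{osc} (i) with $a=0$ and $c=i\ol F$, noting that $c(0,\cdot)=0$. For a fixed large $N$, we get an $\eps/2$-modification $z_N$ of $z$ with
\[
\cE(z_N)=\cE(z)+(F,0,\Box q_N).
\]
The function $\Box q_N$ is real and belongs to $\cP_k$, so it can be removed by $(B_k)$. This completes the induction.

Now let $F\in C_c^\infty(S_T)$. The Bernstein polynomials
\[
\sum_{j=0}^n\binom nj\Bigl(\frac tT\Bigr)^j\Bigl(1-\frac tT\Bigr)^{n-j}F\Bigl(\frac{jT}n,\alpha-\frac{jT}n\Bigr)\in\cP_n
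\]
are supported in a fixed compact subset of $S_T$ and converge uniformly to $F$. They are real if $F$ is real. By (b), all forces $(F,0,0)$ and $(0,0,H)$ in $\cZ$ are attainable. By (c) and (a), every element of $\cZ$ is attainable. The choice $g=-\cE(z)$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T=1/\eps$. Choose $C_c^\infty$ data $(\psi_0',\phi_0',\phi_1')$ within $\eps/2$ of $w_0$ in $\cH^{s,r}$, keeping $\phi_0,\phi_1$ if they are already in $C_c^\infty$. By mollifying $W$ in $(t,x)$ and cutting off, we find a pair $W'\in C_c^\infty(S_T)$ with
\[
\sup_{\eps\le t\le T}\|W'[t]-W[t]\|_{\cH^{\sigma,\rho}}<\eps/2.
\]
Using a partition of unity in $t$, form a smooth compactly supported pair that equals $(\psi_0',\phi_0'+t\phi_1')$ near $t=0$ and equals $W'$ for $t\ge\eps$. Let $z\in\cZ$ be the corresponding triple.

Since $z$ is smooth, we may now increase $\rho$, keeping $\rho<-\sigma$. So we assume that $\rho\ge0$, and also that $\rho\ge r$ if $s>-\frac12$. The latter is possible because then $r<-s=-\sigma$. Proposition \ref{dense} gives a smooth solution as close to $z$ in the norm $\|\cdot\|$ as we wish.

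If $s>-\frac12$, this norm controls the data in $\cH^{s,r}$. If $s\le-\frac12$, it controls the datum of $\psi$ in $H^s$, and the data of $\phi$ are exactly $(\phi_0',\phi_1')$. In both cases the theorem follows.
\end{proof}

\section{Proof of Corollaries \ref{NI} and \ref{generic}}

\begin{proof}[Proof of Corollary \ref{NI}]
Assume (i), and take $\rho=0$ in Theorem \ref{main}. It suffices to prove (ii) for $\nu\le\sigma$. For this, let $W$ be a time-independent $C_c^\infty$ path whose two components have $H^\nu$ norm larger than $\eps^{-1}+1$. Next, (iii) follows from (ii) with $w_0=0$ and $\eps/2$ in place of $\eps$.

Finally, let $(s,r)\notin\Omega$. We show that (iii) fails. If $s<0$, then $s>-\frac12$ and $r\ge-s$. So $\cH^{s,r}\subset\cH^{s,-s}$, and $(s,-s)$ satisfies \eqref{WP}. By \cite{MNT}, solutions with small data stay bounded in $\cH^{s,-s}$ on a fixed time interval. Thus (iii) fails for $\nu=s$.

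If $s\ge0$, put $\nu=\min\{r,0\}$. Conservation of charge gives $\|\psi(t)\|_{L^2}=\|\psi_0\|_{L^2}$. Since $L^1\subset H^{\nu-1}$, the energy inequality for the Klein-Gordon equation yields
\[
\|w[t]\|_{\cH^{\nu,\nu}}\le C\bigl(\|w[0]\|_{\cH^{s,r}}+\|\psi_0\|_{L^2}^2\bigr),\qquad 0\le t\le1.
\]
So (iii) fails in this case too.
\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
Let $X$ be the space of paths in $\cH^{\sigma,\rho}$, with locally uniform convergence of $W[t]$ on $(0,\infty)$. It is separable and metrizable. Let $\{O_j\}$ be a countable base of nonempty open sets. By the global result of \cite{MNT} with $(s,r)=(0,1)$, the solution map $\mathcal S:\cH^{0,1}\to X$ is continuous. Each $\Pi_n$ is bounded from $\cH^{s,r}$ to $\cH^{0,1}$. Hence the sets
\[
G_{j,k}=\bigcup_{n\ge k}\{w_0\in\cH^{s,r}:\mathcal S(\Pi_nw_0)\in O_j\}
\]
are open.

By Theorem \ref{main}, the $C_c^\infty$ data $w_0$ with $\mathcal S(w_0)\in O_j$ are dense in $\cH^{s,r}$. For such data $\Pi_nw_0\to w_0$ in $\cH^{0,1}$, so $w_0\in G_{j,k}$ for every $k$. By Baire's theorem, $\bigcap_{j,k}G_{j,k}$ is a dense $G_\delta$ set. For $w_0$ in this set, the sequence $\mathcal S(\Pi_nw_0)$ visits each $O_j$ infinitely often. Therefore every point of $X$ is the limit of a subsequence.
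\end{proof}

\end{document}
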